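\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On proper powers in linear groups of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated linear group of positive characteristic which is not virtually solvable. We show that a random walk of length $n$ on $\Gamma$ ends at a proper power with probability at most $Ce^{-cn}$. This extends a theorem of Lubotzky and Meiri to all fields. In particular, a finitely generated linear group covered by finitely many translates of its set of proper powers is virtually solvable.
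\end{abstract}
\maketitle

\section{Introduction}

The size of the image of a power map has been studied both in finite simple groups and in infinite linear groups, see \cite{br,gksv,hkls,lm}. For a group $\Gamma$ put
$$P_m(\Gamma)=\{h^m\mid h\in\Gamma\},\qquad P(\Gamma)=\bigcup_{m\geqslant2}P_m(\Gamma).$$
The elements of $P(\Gamma)$ are the \emph{proper powers}. Hrushovski, Kropholler, Lubotzky and Shalev \cite{hkls} obtained the following result in every characteristic.

\begin{theorem}\label{HKLS}
Let $\Gamma$ be a finitely generated linear group. If finitely many translates of $P_2(\Gamma)\cup\dots\cup P_M(\Gamma)$ cover $\Gamma$ for some $M$, then $\Gamma$ is virtually solvable.
\end{theorem}

The set $P(\Gamma)$ maps onto every finite quotient of $\Gamma$, so finite quotients alone cannot remove the bound $M$.

\begin{problem}[{see \cite[Section 1]{lm}}]\label{prob}
Let $\Gamma$ be a finitely generated linear group covered by finitely many translates of $P(\Gamma)$. Is $\Gamma$ virtually solvable?
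\end{problem}

Call a finitely supported probability measure $\mu$ on $\Gamma$ \emph{generating} if its support generates $\Gamma$ as a semigroup, and write $\mu^n$ for its $n$-th convolution power. A set $Z\subseteq\Gamma$ is \emph{exponentially small for $\mu$} if there are $C,c>0$ with $\mu^n(Z)\leqslant Ce^{-cn}$ for all $n$. Call $\mu$ \emph{admissible} if it is uniform on a finite symmetric generating multiset whose Cayley graph is not bipartite. Lubotzky and Meiri solved Problem~\ref{prob} in characteristic zero in a strong form.

\begin{theorem}[{\cite[Theorem A]{lm}}]\label{LM}
If $\Gamma\leq\GL_d(\mathbb C)$ is finitely generated and not virtually solvable, then $P(\Gamma)$ is exponentially small for every admissible measure.
\end{theorem}

In positive characteristic the published results known to us concern special groups. Bradford \cite{br} obtained estimates for powers in non-elementary subgroups of $\SL_2(\F_p[t])$. Bary-Soroker and Garzoni \cite{bg} treated thin subsets, defined by separable covers, of $S$-arithmetic groups over function fields. Their decay is polynomial, and exponential for suitable $S$. We prove the analogue of Theorem~\ref{LM} with no restriction on the group, the field or the exponents. The walk need not be symmetric.

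\begin{theorem}\label{th1}
Let $E$ be a field of characteristic $p>0$, and let $\Gamma\leq\GL_d(E)$ be finitely generated and not virtually solvable. Then for every generating measure $\mu$ there are $C,c>0$ such that
$$\mu^n(P(\Gamma))\leqslant Ce^{-cn}\quad\text{for all }n.$$
\end{theorem}

Together with Theorem~\ref{LM}, this settles Problem~\ref{prob} completely.

\begin{theorem}\label{th2}
Let $A$ be a commutative ring, $\Gamma\leq\GL_d(A)$ a finitely generated group and $\mu$ an admissible measure on $\Gamma$. Then $P(\Gamma)$ is exponentially small for $\mu$ if and only if $\Gamma$ is not virtually solvable. In this case finitely many translates of $P(\Gamma)$ do not cover $\Gamma$.
\end{theorem}

Our estimate in finite quotients uses the method of Galt, Kulshrestha, Singh and Vdovin \cite{gksv} for powers in finite linear and unitary groups. One studies the power map on a single maximal torus and sums over its conjugates, which share no regular elements. We apply this to cosets (Lemma~\ref{torus}). A coset estimate for fields of bounded degree over the prime field is \cite[Theorem C]{lm}. The separate treatment of large exponents and the second moment sieve also come from \cite{lm}.

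Three steps of \cite{lm} do not carry over. First, reduction modulo primes misses almost no elements when $m=p$ (Section~3). Second, the sieve for exponent $m$ uses residue fields of order congruent to $1$ modulo $m$. For $m$ comparable with $n$ such fields may be far too large. Third, the expansion theorem of Longo and Salehi Golsefidy \cite{lsg} requires primes of distinct degrees without small prime factors. We need exponentially many primes, of degree divisible by a prescribed integer.

\section{Preliminaries}

The letters $C,c$ denote positive constants that may change from line to line. They may depend on the group, the measure and other fixed data, but never on $n$ or on the order $Q$ of a residue field. For a unitary representation $\pi$ we put $\pi(\mu)=\sum_g\mu(g)\pi(g)$.

\begin{lemma}\label{measure}
Let $\mu$ be a generating measure on $\Gamma$, and let $\Gamma_1\leq\Gamma$ have finite index. There are a subgroup $\Lambda$ of finite index in $\Gamma_1$ and a finite symmetric generating set $\Sigma\ni1$ of $\Lambda$ whose uniform measure $\sigma$ has the following property. For every $\varepsilon>0$ there are $C,c$ such that every unitary representation $\pi$ of $\Gamma$ with $\|\pi(\sigma)\|\leqslant1-\varepsilon$ satisfies $\|\pi(\mu^n)\|\leqslant Ce^{-cn}$.
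\end{lemma}

\begin{proof}
Choose $r\geqslant1$ with $\mu^r(1)>0$. The supports of $\mu^{rj}$ increase with $j$. Their union $\Gamma_\mu$ is closed under products and contains all $r$-th powers. It is a subgroup, since $g^{-1}=g^{r-1}(g^{-1})^r$. If $\mu(s)>0$, then $\Gamma=\bigcup_{i=0}^{r-1}\Gamma_\mu s^{-i}$. Take $\Lambda=\Gamma_\mu\cap\Gamma_1$ and any $\Sigma$ as in the statement. Then $\mu^j\geqslant\delta\sigma$ for some $j$ and $\delta>0$, so $\|\pi(\mu^j)\|\leqslant1-\delta\varepsilon$.
\end{proof}

Let $K$ be a global function field with field of constants $\F_q$. Let $R$ be its ring of $S$-integers, where $S$ is a finite non-empty set of places. For $y\in R$ let $\deg y$ be the degree of the divisor of poles. The elementary bound for Riemann--Roch spaces gives
\begin{equation}\label{count}
|\{y\in R\mid\deg y\leqslant x\}|\leqslant e^{C(x+1)}.
\end{equation}
The entries of a product of $\ell$ matrices from a fixed finite set over $R$ have degree $O(\ell)$. For a power $Q$ of $q$ let $X_Q$ be the set of $\F_q$-homomorphisms $\alpha\colon R\to\F_Q$, written $y\mapsto y(\alpha)$. By Weil's theorem $|X_Q|\geqslant Q/2$ for large $Q$. A non-zero $y$ has at most $\deg y$ zeros in $X_Q$, and a non-constant $y$ takes each value at most $\deg y$ times.

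Let $\bG$ be a split simple group of adjoint type over $\F_p$, and let $\bH=\bG^k$. Let $\iota\colon\widetilde\bH\to\bH$ be the simply connected cover. Fix a pinning of $\bH$ with maximal torus $\bT$ and Weyl group $W$, and let $\Theta$ be the finite group of pinned automorphisms. Over an algebraically closed field, $\bH\rtimes\Theta$ is the group of algebraic automorphisms of $\bH$. We fix a closed embedding $\bH\rtimes\Theta\leq\SL_N$ over $\F_p$.

The sum $\lambda$ of the positive coroots is a $\Theta$-invariant cocharacter of $\bT$ that lifts to $\widetilde\bH$. It satisfies $\beta(\lambda(a))=a^{2j}$ for a root $\beta$ of height $j$. Let $\rho\colon\bH\to\SL_u$ be the absolutely irreducible representation over $\F_p$ whose highest weight is the sum of the highest roots of the factors. This weight is $\Theta$-invariant, so $\rho$ extends to $\bH\rtimes\Theta\to\GL_u$, with $\Theta$ fixing a highest weight vector. Extreme weights have multiplicity one, so $\tr\rho(x)$ and $\tr\rho(x)\tr\rho(x^{-1})$ are non-constant on $\bT$.

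We call a finitely generated group $\Gamma$ \emph{standard} if, for some data as above,
$$\Gamma\leq\iota(\widetilde\bH(R))\rtimes\Theta\quad\text{and}\quad\Gamma^0=\Gamma\cap\bH\text{ is Zariski dense in }\bH.$$

\begin{lemma}\label{reduction}
Every group $\Gamma$ as in Theorem~\ref{th1} has a standard quotient.
\end{lemma}

\begin{proof}
Let $\bL$ be the Zariski closure of $\Gamma$ over $\overline E$. Its identity component $\bL^0$ is not solvable. The group $\bL$ acts on the adjoint semisimple quotient of $\bL^0$, and hence on the product $\bH$ of all simple factors of one type. So $\Gamma$ has a quotient in $\bH(\overline E)\rtimes\Theta$ that meets $\bH$ in a dense subgroup. If $E$ is a global field, the generators of this quotient lie in $\iota(\widetilde\bH(R))\rtimes\Theta$ for a suitable finite extension $K$ and a suitable $S$. It therefore suffices to find a quotient that is linear over a global function field and is not virtually solvable.

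We may assume that $\Gamma\leq\bH(A)\rtimes\Theta$ with $A$ a finitely generated domain, and that $\Gamma\cap\bH$ is dense. Put $\Delta=\rho(\Gamma\cap\bH)\leq\SL_u(A)$. The intersection of all subgroups of index at most $u!$ in $\Delta$ has finite index. By density and Burnside's theorem, it contains a basis $b_1,\dots,b_{u^2}$ of the matrix algebra. Then $\delta=\det(\tr b_ib_j)\neq0$.

The trace takes infinitely many values on $\Delta$, and $A$ has only finitely many elements algebraic over $\F_p$. Hence some trace $t$ is transcendental. Let $K$ be the quotient of $A[1/\delta]\otimes_{\F_p[t]}\F_p(t)$ by a maximal ideal. It is a finite extension of $\F_p(t)$. The image $\overline\Delta\leq\SL_u(K)$ is infinite, and all its subgroups of index at most $u!$ are absolutely irreducible.

Suppose that $\overline\Delta$ is virtually solvable. The identity component of its closure is then a non-trivial connected solvable normal subgroup. By the theorems of Clifford and Lie--Kolchin it is diagonalizable. It is not scalar, because it lies in $\SL_u$. The subgroup of $\overline\Delta$ preserving each of its weight spaces is reducible and has index at most $u!$, a contradiction. So the image of $\Gamma$ in $\SL_N(K)$ is not virtually solvable.
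\end{proof}

Let $G_Q$ be the image in $\bG(\F_Q)$ of the $\F_Q$-points of the simply connected cover, and put $H_Q=G_Q^k$. For large $Q$ the group $G_Q$ is simple. It contains a non-trivial image of $\SL_2(Q)$, so its non-trivial complex representations have degree at least $(Q-1)/2$. If $\Gamma$ is standard, each $\alpha\in X_Q$ gives a homomorphism $\Gamma\to H_Q\rtimes\Theta$, $g\mapsto g(\alpha)$.

We quote three results on finite groups. A \emph{$J$-approximate subgroup} is a set $A=A^{-1}\ni1$ such that $A^2$ is covered by $J$ left translates of $A$.

\begin{proposition}[{\cite[Theorems 0.5 and 0.6]{lp}}]\label{LP}
There is a representation of $\bG$ over $\F_p$ with the following property. Every finite subgroup $M\leq\bG(\overline\F_p)$ either stabilizes a subspace that is not $\bG$-invariant, or satisfies $[\bG^F,\bG^F]\leq M\leq\bG^F$ for some Steinberg endomorphism $F$.
\end{proposition}

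\begin{proposition}\label{growth}
There are $\varepsilon,C>0$, depending only on $\bG$, such that the following hold whenever $G_Q$ is simple.
\begin{itemize}
\item[(a)] If $A$ generates $G_Q$, then $A^3=G_Q$ or $|A^3|\geqslant|A|^{1+\varepsilon}$ \cite{bgt,ps}.
\item[(b)] Every element of $G_Q$ is a product of at most $C$ conjugates of any given non-trivial element \cite{egh}.
\end{itemize}
\end{proposition}

\begin{proposition}[{\cite[Lemma 1.4.1]{tao}}]\label{flat}
There is an absolute constant $C$ with the following property. Let $\nu$ be a symmetric probability measure on a finite group, let $J\geqslant2$, and suppose $\|\nu*\nu\|_2>J^{-1}\|\nu\|_2$. Then there are a $J^C$-approximate subgroup $A$ and an element $x$ with $|A|\leqslant J^C\|\nu\|_2^{-2}$ and $\nu(xA)\geqslant J^{-C}$.
\end{proposition}

The plan of the proof is as follows. We first show that random walks avoid hypersurfaces, also when the Zariski closure is not reductive. Powers with large exponent have few characteristic polynomials, so they lie on few hypersurfaces. The $p$-th powers lie on finitely many hypersurfaces after an inseparable restriction of scalars. Finitely many prime exponents remain. For each of them a count in maximal tori excludes a fixed proportion of each finite quotient, and these exclusions are almost independent for most pairs of points of $X_Q$.

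\section{Example}

The following example shows why the exponent $p$ needs its own argument, and why the root has to be taken in $\Gamma$ itself.

\begin{example}
Let $K=\F_p(t)$ and $\Gamma=\SL_3(\F_p[t^p])$. This group is finitely generated and Zariski dense in $\SL_3$. Its reductions modulo primes are the groups $\SL_3(Q)$. There every semisimple element is a $p$-th power, and the proportion of such elements tends to $1$ as $Q$ grows.

Moreover, each $g\in\Gamma$ is obtained from some $g_0\in\SL_3(\F_p[t])$ by raising all entries to the power $p$. Thus $g$ and $g_0^p$ have the same characteristic polynomial. If its roots are distinct, then $g$ is conjugate to $g_0^p$ in $\GL_3(K)$. Apply Proposition~\ref{escape} below to the discriminant. It shows that a random walk on $\Gamma$ ends in $P_p(\SL_3(K))$ with probability exponentially close to $1$. By Theorem~\ref{th1}, it ends in $P_p(\Gamma)$ with exponentially small probability.
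\end{example}

\section{Estimate for hypersurfaces}

In this section $\Gamma\leq\GL_d(K)$ is any finitely generated group whose Zariski closure $\bL\leq\GL_d(\overline K)$ has perfect identity component $\bL^0$. For semisimple groups, Becker and Breuillard \cite{bb1} proved anti-concentration with a uniform rate. Like them, we pass from a spectral gap on cosets to an estimate for subvarieties. We need non-reductive groups, but no uniformity.

A \emph{mean} is a finitely additive probability measure defined on all subsets. The first part of the next proof is Furstenberg's argument \cite{fu}. The use of affine actions in the second part is familiar from \cite{sgv,lsg}.

\begin{lemma}\label{mean}
Let $\Lambda$ have finite index in $\Gamma\cap\bL^0$. Let $U$ be a finite-dimensional $\bL^0$-module over $\overline K$, and let $U_0$ be its space of fixed vectors. Then $\PP(U)\setminus\PP(U_0)$ carries no $\Lambda$-invariant mean.
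\end{lemma}

\begin{proof}
Let $\mm$ be such a mean. Note that $\Lambda$ and its subgroups of finite index are dense in $\bL^0$.

Suppose first that $U$ is irreducible and non-trivial, of dimension $r$. Then $\Lambda$ acts through an infinite finitely generated subgroup of $\SL_r(K')$, where $K'$ is a finite extension of $K$. By \eqref{count} this subgroup is unbounded over some completion $K'_v$. Extend scalars to $\overline{K'_v}$ and use the maximum norm. For a subspace $V$ defined over $K'_v$, let $V_\varepsilon$ be the set of lines $[x]$ with $\operatorname{dist}(x,V)\leqslant\varepsilon\|x\|$. Put $\phi(V)=\inf_{\varepsilon>0}\mm(V_\varepsilon)$. Then $\phi$ is $\Lambda$-invariant and $\phi(0)=0$.

Choose $g_j\in\Lambda$ and scalars $t_j\to0$ such that $t_jg_j$ converges to a matrix $B\neq0$. This matrix is singular. For fixed $\varepsilon$ and large $j$, the element $g_j$ maps the complement of $(\ker B)_\varepsilon$ into $(\im B)_\varepsilon$. Hence $\phi(\ker B)+\phi(\im B)\geqslant1$. So a subspace $V$ of least dimension with $\phi(V)>0$ is non-zero and proper.

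For two subspaces $V',V''$, a basis adapted to both shows that $V'_\varepsilon\cap V''_\varepsilon\subseteq(V'\cap V'')_{C\varepsilon}$ for some $C$. Distinct translates of $V$ meet in subspaces on which $\phi$ vanishes. Therefore $V$ has at most $1/\phi(V)$ translates. A subgroup of finite index in $\Lambda$ then stabilizes $V$, although it spans the full matrix algebra. This is a contradiction.

In general we use induction on $\dim U$. Let $U'$ be a maximal submodule and $U_0'=U'\cap U_0$. By induction $\mm$ gives mass $0$ to $\PP(U')$, since otherwise we could condition on this set. So $\mm$ projects to $\PP(U/U')$, and $U/U'$ is the trivial module by the first part. Thus $\PP(U)\setminus\PP(U')$ is an affine space $x_0+U'$, and we regard $\mm$ as a mean on it. The formula
$$\mm'(Y)=\int\mm(x+Y)\,d\mm(x)$$
defines an invariant mean on $U'$. By induction $\mm'(U_0')=1$. Hence $\mm(x+U_0')>1/2$ for some $x\in x_0+U'$. This coset is invariant under $\Lambda$, and so under $\bL^0$. The map $h\mapsto hx-x$ is a homomorphism $\bL^0\to U_0'$, and it is trivial because $\bL^0$ is perfect. So $x+U_0'\subseteq U_0$, which is impossible for a set of positive mass.
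\end{proof}

\begin{proposition}\label{escape}
Let $\mu$ be a generating measure on $\Gamma$ and let $D\geqslant1$. There are $C,c$ such that every polynomial $f$ over $\overline K$ of degree at most $D$ in the matrix entries satisfies
$$\mu^n\{g\mid f(g)=0,\ f\not\equiv0\text{ on }\bL^0g\}\leqslant Ce^{-cn}.$$
\end{proposition}

\begin{proof}
Let $U$ be the dual of the space of these polynomials, with $\bL$ acting by left translation. Let $\mathcal Y$ be the set of subspaces of $U$ that are not $\bL^0$-invariant. Take $\Lambda$ and $\sigma$ from Lemma~\ref{measure} with $\Gamma_1=\Gamma\cap\bL^0$. By Lemma~\ref{mean} for the exterior powers of $U$, the set $\mathcal Y$ has no $\Lambda$-invariant mean. So $\ell^2(\mathcal Y)$ has no almost invariant vectors, and $\sigma$ has norm less than $1$ on it. Hence $\mu^n$ has norm at most $Ce^{-cn}$ on $\ell^2(\mathcal Y)$.

For a subspace $V$ put $V^*=V\setminus\bigcap_{h\in\bL^0}hV$, and define
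$$a_j(n)=\sup\{\mu^n\{g\mid gx\in V^*\}\mid x\in U,\ \dim V\leqslant j\}.$$
Then $a_0(n)=0$. If $V^*\neq\varnothing$, then $V\in\mathcal Y$. In this case put $w(V')=\mu^n\{g\mid g^{-1}V=V'\}$, so that $\sum w(V')^2\leqslant Ce^{-cn}$. We have
$$\mu^{n+n'}\{g\mid gx\in V^*\}=\sum_g\mu^{n'}(g)\sum_{V'}w(V')\,\mathbf 1[gx\in V'^*].$$
Apply the Cauchy--Schwarz inequality in $g$. Since $V'^*\cap V''^*\subseteq(V'\cap V'')^*$, and distinct translates of $V$ meet in smaller dimension, we get
$$a_j(n+n')^2\leqslant Ce^{-cn}+a_{j-1}(n').$$
By induction every $a_j(n)$ decays exponentially. Now let $x$ be evaluation at the identity, and let $V$ be the annihilator of $f$.
\end{proof}

\section{Estimate for large powers and $p$-th powers}

In this section and the next, $\Gamma$ is standard and $\mu$ is a generating measure on $\Gamma$.

\begin{lemma}\label{large}
There is $m_0$ such that $\bigcup_{m>m_0}P_m(\Gamma)$ is exponentially small for $\mu$.
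\end{lemma}

\begin{proof}
Let $\chi(g)$ be the characteristic polynomial of $g\in\SL_N$. If $\theta\in\Theta$ has order $o$, then $(\lambda(a)\theta)^o=\lambda(a)^o$. So $\chi$ is not constant on any coset $\bH\theta$. Proposition~\ref{escape}, applied to each coefficient, gives $C_0,c_0$ such that
\begin{equation}\label{atom}
\mu^n\{g\mid\chi(g)=f\}\leqslant C_0e^{-c_0n}\quad\text{for every polynomial }f.
\end{equation}

Let $\hgt(h)$ be the maximum of $-v(x)$ over $v\in S$ and the eigenvalues $x\in\overline{K_v}$ of $h$, where $v(K^*)=\mathbb Z$. Then $\hgt(h^m)=m\hgt(h)$, and either $\hgt(h)=0$ or $\hgt(h)\geqslant1/N$. On the support of $\mu^n$ we have $\hgt\leqslant C_1n$. By \eqref{count}, the elements of $\Gamma$ with $\hgt\leqslant x$ have at most $e^{C_2(x+1)}$ characteristic polynomials.

Suppose that $g=h^m$ lies in the support of $\mu^n$ and $m>m_0$. Either $\hgt(g)=0$, or $m\leqslant NC_1n$ and $\hgt(h)\leqslant C_1n/m_0$. The polynomial $\chi(g)$ is determined by $m$ and $\chi(h)$. So it lies in a set of size at most
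$$e^{C_2}+NC_1n\,e^{C_2(C_1n/m_0+1)}.$$
For $m_0>2C_1C_2/c_0$ the lemma follows from \eqref{atom}.
\end{proof}

Call a subfield $L\subseteq K$ a \emph{trace field} if it contains $\tr\rho(\Delta)$ for some subgroup $\Delta$ of finite index in $\Gamma^0$. We may always take $\Delta$ normal in $\Gamma$.

\begin{lemma}\label{traces}
Let $\Delta$ have finite index in $\Gamma^0$, and let $L$ be a subfield of $K$.
\begin{itemize}
\item[(a)] If $\tr\rho(\Delta\gamma)\subseteq bL$ for some $\gamma\in\Gamma$ and $b\in K^*$, then $\tr\rho(\Delta)\subseteq L$.
\item[(b)] Suppose $\Delta\unlhd\Gamma$ and $\tr\rho(\Delta)\subseteq L$. For every $\gamma\in\Gamma$ there is $b_\gamma\in K^*$ with $\tr\rho(\Delta\gamma)\subseteq b_\gamma L$. Moreover $\tr\rho(\gamma)\tr\rho(\gamma^{-1})\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal A$ be the $L$-span of $\rho(\Delta)$. Choose a $K$-basis $x_1,\dots,x_{u^2}$ of $M_u(K)$ in $\rho(\Delta)$. The $K$-linear isomorphism $x\mapsto(b^{-1}\tr(xx_i\rho(\gamma)))_i$ maps $\mathcal A$ into $L^{u^2}$. Hence the $x_i$ form an $L$-basis of $\mathcal A$, and $\mathcal A\otimes_LK=M_u(K)$. So $\mathcal A$ is central simple over $L$, and $\tr$ restricts to its reduced trace.

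(b) By the proof of (a), $\mathcal A$ is an $L$-form of $M_u(K)$. It is normalized by $\rho(\gamma)$. The Skolem--Noether theorem gives $\rho(\gamma)\in b_\gamma\mathcal A^*$ with $b_\gamma\in K^*$. Both claims follow.
\end{proof}

\begin{lemma}\label{pth}
The set $P_p(\Gamma)$ is exponentially small for $\mu$.
\end{lemma}

\begin{proof}
The function $\tr\rho(x)\tr\rho(x^{-1})$ takes infinitely many values on $\Gamma^0$, and so it takes a value outside $\F_q=\bigcap_sK^{p^s}$. By Lemma~\ref{traces}(b) every trace field contains this value. Hence there is a largest $s\geqslant0$ such that $L=K^{p^s}$ is a trace field. Choose a corresponding $\Delta\unlhd\Gamma$, and put $L'=K^{p^{s+1}}$. If $h\in\Delta\gamma$, then
$$\tr\rho(h^p)=(\tr\rho(h))^p\in b_\gamma^pL'.$$
There are finitely many cosets $\Delta\gamma$. So it suffices to show that, for each $b\in K^*$, the set $Z_b=\{g\in\Gamma\mid\tr\rho(g)\in bL'\}$ is exponentially small.

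The field $L'$ is global, and $K/L'$ is finite and purely inseparable. Let $\rho'$ be the representation $\rho$ on $K^u$ regarded as an $L'$-space, and let $\bL$ be the Zariski closure of $\rho'(\Gamma)$. We claim that $\bL^0$ is perfect.

The algebra $B=K\otimes_{L'}\overline K$ is local with residue field $\overline K$, and $\bL\leq\GL_u(B)$. The kernel of $\GL_u(B)\to\GL_u(\overline K)$ has finite exponent, because the characteristic is $p$. This homomorphism maps $\bL^0$ onto the perfect group $\rho(\bH)$. So $\bL^0/[\bL^0,\bL^0]$ is a connected commutative group of finite exponent. The image in it of the finitely generated group $\rho'(\Gamma)\cap\bL^0$ is both finite and dense. This proves the claim.

The set $Z_b$ is defined by finitely many equations $\psi(\tr\rho(g))=0$, where $\psi\colon K\to L'$ is $L'$-linear and vanishes at $b$. These equations are linear in the entries of $\rho'(g)$. If all of them held on a component of $\bL$, then $Z_b$ would contain a coset of a subgroup of finite index in $\Gamma^0$. By Lemma~\ref{traces}(a), $L'$ would then be a trace field, contrary to the choice of $s$. Proposition~\ref{escape} now completes the proof.
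\end{proof}

\section{Estimate for powers prime to $p$}

Fix a prime $m\neq p$. In this section $Q$ is a sufficiently large power of $q_1=q^{2(m-1)}$. Thus $Q$ is an even power of $p$, and $\F_Q$ contains an element $a_0$ whose square has order $m$.

\begin{lemma}\label{torus}
For every $\theta\in\Theta$,
$$|\{h^m\mid h\in H_Q\theta\}|\leqslant\Bigl(1-\frac1{4|W|}\Bigr)|H_Q|.$$
\end{lemma}

\begin{proof}
Put $T=\bT\cap H_Q$, and let $o$ be the order of $\theta$. The map $t\mapsto(t\theta)^o=t\,\theta(t)\cdots\theta^{o-1}(t)$ is an endomorphism of $T$. Its composition with a root of height $j$ sends $\lambda(a)$ to $a^{2oj}$. So the kernel of this composition has index at least $(Q-1)/(2o|j|)$. Hence the set $T'$ of those $t\in T$ for which $(t\theta)^o$ is regular has at least $|T|/2$ elements.

The torus $\bT$ is the only maximal torus containing a given regular element of $\bT$. Thus, for $x,y\in H_Q$, the sets $xT'\theta x^{-1}$ and $yT'\theta y^{-1}$ are disjoint unless $x\bT x^{-1}=y\bT y^{-1}$. The number of $H_Q$-conjugates of $\bT$ is at least $|H_Q|/(|W||T|)$. So the union $Y\subseteq H_Q\theta$ of these sets satisfies
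$$|Y|\geqslant\frac{|H_Q|}{|W||T|}\cdot\frac{|T|}2=\frac{|H_Q|}{2|W|}.$$

The element $z=\lambda(a_0)\in T$ has order $m$ and commutes with every element of $T\theta$. If $h\in xT'\theta x^{-1}$, then $h$ and $h\cdot xzx^{-1}$ are distinct elements of $H_Q\theta$ with the same $m$-th power. So every element of $Y$ lies in a fibre of size at least $2$, and the image has at most $|H_Q|-|Y|/2$ elements.
\end{proof}

Next we need expansion for most pairs of points of $X_Q$. We use the method of Bourgain and Gamburd \cite{bog}. Subgroups are avoided by averaging, as in \cite{bggt}, where the average is over the generators rather than over the points of a curve. See also \cite{bb2} for expansion modulo almost all primes. The first two lemmas are of a standard kind.

Let $\mathcal F$ be the $\F_p$-span of the matrix coefficients of the representation in Proposition~\ref{LP}. Let $\tau$ be the trace of the adjoint representation of $\bG$. It is non-constant, defined over $\F_p$, and invariant under algebraic automorphisms. For $(B_2,p=2)$, $(F_4,p=2)$ and $(G_2,p=3)$, let $\xi$ be the special isogeny of $\bG$ whose square is the standard Frobenius. Otherwise let $\xi$ be the identity. Put $\mathcal T=\{\tau,\tau\circ\xi\}$.

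\begin{lemma}\label{subgroups}
Every proper subgroup $M$ of $G_Q^{2k}$ satisfies one of the following.
\begin{itemize}
\item[(a)] For some $i$ and some non-zero $f\in\mathcal F\otimes\overline\F_p$, we have $f(x_i)=0$ for all $x\in M$.
\item[(b)] For some $i$, the values $\tau(x_i)$, $x\in M$, lie in a proper subfield of $\F_Q$.
\item[(c)] For some $i\neq j$, $\tau'\in\mathcal T$ and $1\leqslant p^b<Q$, we have $\tau(x_j)=\tau'(x_i)^{p^b}$ for all $x\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $M$ projects onto every factor. A proper subdirect product of non-abelian simple groups has two coordinates linked by an automorphism. This automorphism is a product of inner, diagonal, field and graph automorphisms \cite[Theorem 2.5.1]{gls}, which gives (c).

Otherwise apply Proposition~\ref{LP} to a proper projection $M_i$. The first alternative gives (a). In the second, $F$ is conjugate either to the product of a pinned automorphism and the $r$-th power Frobenius, or to an odd power of a special isogeny \cite[Theorem 2.2.3]{gls}. In the latter case $F^2$ is conjugate to the $r$-th power Frobenius, where $r$ is an odd power of $p$. In both cases $\tau(M_i)\subseteq\F_r\cap\F_Q$. So (b) holds unless $r$ is a power of $Q$. Since $Q$ is an even power of $p$, this can happen only in the former case. But then $|M_i|\geqslant cr^{\dim\bG}\geqslant c'|G_Q|$, and a large simple group has no proper subgroup of bounded index.
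\end{proof}

\begin{lemma}\label{approx}
Let $J\geqslant2$. A $J$-approximate subgroup $A$ of $G_Q^{2k}$ is covered by $J^C$ left cosets of a proper subgroup, or satisfies $|A|\geqslant J^{-C}|G_Q|^{2k}$.
\end{lemma}

\begin{proof}
Assume that the first alternative fails, with $C$ large. Each projection $A_i$ then generates $G_Q$ and has more than $J^{2/\varepsilon}$ elements. Since $|A_i^3|\leqslant J^2|A_i|$, Proposition~\ref{growth}(a) shows that $B=A^3$ projects onto every factor.

For $i\neq j$ there is $y\in B^3$ with $y_i=1\neq y_j$. Indeed, otherwise $x_i\mapsto x_j$ $(x\in B)$ is a well-defined homomorphism, and $A$ lies in a proper subgroup. Conjugating by elements of $B$, we can replace $y_j$ by any of its conjugates. No non-trivial element of $G_Q$ commutes with all of these. So an iterated commutator, taken over all $i\neq j$, gives an element of a bounded power of $A$ whose only non-trivial coordinate is the $j$-th. By Proposition~\ref{growth}(b), a bounded power of $A$ contains the $j$-th factor. Hence $A^r=G_Q^{2k}$ for a bounded $r$, and $|G_Q|^{2k}\leqslant J^{r-1}|A|$.
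\end{proof}

Take $\Lambda\leq\Gamma^0$ and $\sigma$ from Lemma~\ref{measure}. Write $g=(g_1,\dots,g_k)$ for $g\in\Lambda$. A pair $(\alpha,\beta)\in X_Q^2$ gives a homomorphism $g\mapsto(g(\alpha),g(\beta))$ from $\Lambda$ to $H_Q^2=G_Q^{2k}$.

\begin{proposition}\label{expansion}
There are $\kappa,\varepsilon>0$, independent of $Q$, with the following property. For all but a proportion $Q^{-\kappa}$ of the pairs $(\alpha,\beta)$, the measure $\sigma$ has norm at most $1-\varepsilon$ on the functions on $H_Q^2$ with sum zero.
\end{proposition}

\begin{proof}
Put $\ell=\lceil\log Q\rceil$ and $\nu=\sigma^{2\ell}$, and let $\nu_{\alpha\beta}$ be the image of $\nu$ in $H_Q^2$. We first show that, for some $\kappa>0$,
\begin{equation}\label{average}
\frac1{|X_Q|^2}\sum_{\alpha,\beta}\ \max_{M<H_Q^2}\nu_{\alpha\beta}(M)\leqslant Q^{-2\kappa},
\end{equation}
where $M$ runs over the proper subgroups. We treat the types in Lemma~\ref{subgroups} separately. Proposition~\ref{escape} will be applied to $\Lambda$, whose closure is $\bH$.

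\emph{Type} (a). By symmetry, suppose that the coordinate involved is $g_i(\alpha)$. Let $f_1,\dots,f_D$ be a basis of $\mathcal F$. Choose $g^{(1)},\dots,g^{(D)}$ independently with law $\nu$, and put $\delta=\det(f_a(g_i^{(b)}))_{a,b}\in R$. Given the first $b-1$ elements, some non-zero $f\in\mathcal F\otimes K$ vanishes at their $i$-th components. If $f(g_i^{(b)})\neq0$, then the $b$-th column is independent of the earlier ones. So $\delta=0$ with probability at most $Ce^{-c\ell}$. If $\delta\neq0$, then it has $O(\ell)$ zeros in $X_Q$. If all $D$ elements map into $M$, then $\delta(\alpha)=0$. Hence the average of $\max_M\nu_{\alpha\beta}(M)^D$ over the pairs is $O(e^{-c\ell}+\ell/Q)$. Jensen's inequality gives the required bound for this type.

\emph{Types} (b) \emph{and} (c). Call $g$ in the support of $\nu$ \emph{typical} if all $\tau'(g_i)$ with $\tau'\in\mathcal T$ are non-constant, and
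\begin{equation}\label{relation}
\tau'(g_j)\neq\tau''(g_i)^{p^b}\quad\text{for all }i\neq j,\ \ \tau',\tau''\in\mathcal T,\ \ b\geqslant0.
\end{equation}
Each value in $R$ is taken by $\tau'(g_i)$ with probability at most $Ce^{-c\ell}$. By \eqref{count} there is $\eta>0$ such that all $\tau'(g_i)$ have degree greater than $\eta\ell$, outside a set of measure $Ce^{-c\ell/2}$. These degrees are also $O(\ell)$. So outside this set \eqref{relation} can fail only for boundedly many $b$. For each of them the failure is a non-trivial polynomial equation on $\bH$, because $i\neq j$. Thus the elements that are not typical have measure at most $Ce^{-c\ell}$, with new constants.

Fix a typical $g$. The proper subfields of $\F_Q$ contain at most $2\sqrt Q$ elements in all. So $\tau(g_i)(\alpha)$ lies in one of them for $O(\ell\sqrt Q)$ points $\alpha$, and likewise for $\beta$. There are $O(\log Q)$ relations of type (c). If such a relation links a coordinate at $\alpha$ with a coordinate at $\beta$, then for each $\alpha$ it holds for $O(\ell)$ points $\beta$.

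Suppose that it links two coordinates at the same point, say $\alpha$. If $p^b>\sqrt Q$, raise both sides to the power $Q/p^b$. In either case the relation takes the form $y(\alpha)=y'(\alpha)^{p^b}$ with $p^b\leqslant\sqrt Q$. Here $y,y'$ have degree $O(\ell)$, and $y\neq y'^{p^b}$ by \eqref{relation}. So it holds for $O(\ell\sqrt Q)$ points. Altogether, types (b) and (c) contribute $O(e^{-c\ell}+\ell Q^{-1/2}\log Q)$, and \eqref{average} follows.

By Markov's inequality, all but a proportion $Q^{-\kappa}$ of the pairs satisfy $\nu_{\alpha\beta}(M)\leqslant Q^{-\kappa}$ for every proper $M$. Fix such a pair, and let $\nu_j$ be the image of $\sigma^{2^j\ell}$. Since $\sigma$ is symmetric, $\nu_0(xM)^2\leqslant\nu_{\alpha\beta}(M)$. A bound for all left cosets is preserved by convolution. Hence
$$\nu_j(xM)\leqslant Q^{-\kappa/2}\quad\text{for all }j\geqslant0,\ x\in H_Q^2\text{ and proper }M.$$

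Put $J=Q^\zeta$, where $\zeta>0$ is a small constant. Since $|H_Q|^{-1}\leqslant\|\nu_j\|_2\leqslant1$, there is $j\leqslant C/\zeta$ with $\|\nu_{j+1}\|_2>J^{-1}\|\nu_j\|_2$. Let $A$ be given by Proposition~\ref{flat}. If $\zeta$ is small, the last display excludes the first alternative of Lemma~\ref{approx}. Therefore
$$|H_Q|^2\,\|\nu_j\|_2^2\leqslant J^C\leqslant Q^{1/4}.$$
The left side is the trace of $\sigma^{2^{j+1}\ell}$ on $\ell^2(H_Q^2)$. Every eigenspace of $\sigma$ in the functions with sum zero is invariant under right translation, so it has dimension at least $(Q-1)/2\geqslant Q^{1/2}$. The corresponding eigenvalue $x$ thus satisfies $|x|^{2^{j+1}\ell}\leqslant Q^{-1/4}$. As $j$ is bounded and $\ell=\lceil\log Q\rceil$, the proposition follows.
\end{proof}

\begin{lemma}\label{sieve}
The set $P_m(\Gamma)$ is exponentially small for $\mu$.
\end{lemma}

\begin{proof}
It suffices to treat $Z=\{h^m\mid h\in\Gamma\cap\bH\theta\}$ for a fixed $\theta\in\Theta$. Let $\Omega$ be the complement of $\{h^m\mid h\in H_Q\theta\}$ in $H_Q\theta^m$. By Lemma~\ref{torus}, $\omega=|\Omega|/|H_Q|\geqslant1/(4|W|)$. Define a function on $H_Q\rtimes\Theta$ and a function on $\Gamma$ by
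$$\varphi=\mathbf 1_\Omega-\omega\mathbf 1_{H_Q\theta^m},\qquad\Phi(g)=\frac1{|X_Q|}\sum_{\alpha\in X_Q}\varphi(g(\alpha)).$$
Then $\Phi=-\omega$ on $Z$. Hence
\begin{equation}\label{moment}
\omega^2\mu^n(Z)\leqslant\frac1{|X_Q|^2}\sum_{\alpha,\beta}\sum_g\mu^n(g)\varphi(g(\alpha))\varphi(g(\beta)).
\end{equation}

Let $(\alpha,\beta)$ satisfy the conclusion of Proposition~\ref{expansion}. This pair maps $\Gamma$ to $H_Q^2\rtimes\Theta$. Consider the space of functions on the latter group that have sum zero on every coset of $H_Q^2$. It is invariant under left translation by $\Gamma$, and $\sigma$ has norm at most $1-\varepsilon$ on it. By Lemma~\ref{measure}, $\mu^n$ has norm at most $Ce^{-cn}$ on it. The function $(x,y)\vartheta\mapsto\varphi(x\vartheta)\varphi(y\vartheta)$ lies in this space and has $\ell^2$-norm at most $|H_Q|$. So the inner sum in \eqref{moment} is at most $Ce^{-cn}|H_Q|$ in absolute value. For the remaining pairs it is at most $1$. We obtain
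$$\mu^n(Z)\leqslant16|W|^2\bigl(Q^{-\kappa}+Ce^{-cn}Q^{\dim\bH}\bigr).$$
For large $n$, take the largest power $Q$ of $q_1$ with $Q^{2\dim\bH}\leqslant e^{cn}$. Both terms are then exponentially small.
\end{proof}

\section{Proof of Theorem~\ref{th1} and Theorem~\ref{th2}}

{\bf Proof of Theorem~\ref{th1}.}
A surjective homomorphism takes proper powers to proper powers, and generating measures to generating measures. By Lemma~\ref{reduction} we may therefore assume that $\Gamma$ is standard. Take $m_0$ from Lemma~\ref{large}. Every proper power is a power with prime exponent, so
$$P(\Gamma)=\bigcup_{m>m_0}P_m(\Gamma)\ \cup\ P_p(\Gamma)\ \cup\bigcup_{\substack{m\leqslant m_0,\ m\neq p\\ m\text{ prime}}}P_m(\Gamma).$$
The three parts are exponentially small by Lemmas~\ref{large}, \ref{pth} and \ref{sieve} respectively.\qed

\vspace{0.5em}
{\bf Proof of Theorem~\ref{th2}.}
If $\Gamma$ is virtually solvable, then it is amenable. By Kesten's theorem \cite{ke}, $\mu^{2n}(1)$ does not decay exponentially, and $1\in P(\Gamma)$.

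Suppose that $\Gamma$ is not virtually solvable. We may assume that $A$ is finitely generated. It then has finitely many minimal primes $\mathfrak p_i$, and their intersection is a nilpotent ideal. So the kernel of $\Gamma\to\prod_i\GL_d(A/\mathfrak p_i)$ is nilpotent, and the image of $\Gamma$ in some $\GL_d(A/\mathfrak p_i)$ is not virtually solvable. The image of $\mu$ is admissible. The field of fractions of $A/\mathfrak p_i$ either embeds in $\mathbb C$ or has positive characteristic. By Theorem~\ref{LM} or Theorem~\ref{th1}, the set $P(\Gamma)$ is exponentially small.

Finally, let $a\in\Gamma$ and choose $r$ with $\mu^r(a^{-1})>0$. Then
$$\mu^r(a^{-1})\,\mu^n(aP(\Gamma))\leqslant\mu^{n+r}(P(\Gamma)).$$
So every left translate of $P(\Gamma)$ is exponentially small. Right translates are also left translates, since $P(\Gamma)$ is invariant under conjugation. Hence finitely many translates cannot cover $\Gamma$.\qed

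\end{document}
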